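\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Condensation of magnons in atomic hydrogen gas without thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the condensation of pumped magnons in spin polarized atomic hydrogen from the nonlinear spin transport equation. The existing criterion for this transition assumes a Bose distribution, whereas ours contains only the transport coefficients, the trap and the rf field. For a narrow, weakly damped toroidal trap we prove that a stable condensate with a spontaneously chosen phase forms. At the measured spin wave quality factor it can hold more than 98\% of the magnons. For a generic three-dimensional trap we obtain the threshold and prove stability in the limit of a large quality factor. We also show that no rf waveform produces spontaneous coherence below an explicit tipping angle, and that thermal equilibrium cannot produce it in a nondegenerate repulsive gas at any magnon chemical potential.
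\end{abstract}

\maketitle

Pumped bosonic quasiparticles can gather in their lowest mode and oscillate there with a phase that the pump does not prescribe \cite{Frohlich}. For magnons this has been seen in ferromagnetic films \cite{Demokritov}, superfluid $^3$He \cite{Bunkov} and a degenerate spinor gas \cite{Fang}. The usual explanation is that the quasiparticles thermalize before they decay, although condensation without a global chemical potential is also being studied \cite{Ikeda}.

Atomic hydrogen raises the question of whether magnons can condense in a gas whose atoms are not degenerate. Its electron spin waves arise from the identical spin rotation (ISR) effect and can be trapped magnetically \cite{Vainio2012}. Vainio \textit{et al.} found that a narrow line appears in their electron spin resonance (ESR) spectrum above a critical gas density \cite{Vainio2015,Lehtonen}. They attributed it to Bose-Einstein condensation (BEC), with the threshold
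\begin{equation}
I_p\tau_1=k_BT/\epsilon_0 . \label{old}
\end{equation}
Here $\epsilon_0$ is the ground state energy and $\tau_1$ a relaxation time. The pumping rate is $I_p\propto Wn_H$, where $W$ measures the rf power and $n_H$ is the density. Equation (\ref{old}) presupposes fast thermalization, whose mechanism was left open.

In the present study we remove this assumption. We obtain four results: 1) the threshold, population and stability of a condensate in a toroidal trap, 2) the same for a generic trap, 3) a lower bound on the threshold for every rf waveform, and 4) a bound that excludes the thermal mechanism. The proofs are given in the Supplemental material.

The mechanism we find is the scattering of two pumped magnons into the ground state and a higher mode, whose damping removes the excess energy. Such processes and the form of their threshold are known from Suhl's instability \cite{Suhl,ZLS}, the kinetic instability in ferrites \cite{Lavrinenko,Kreil}, and parametric oscillation and gain through loss in optics \cite{Wouters,Perego}. Self-sustained precession is also known in ISR systems with oppositely polarized domains \cite{Castaing,Dmitriev}, but reversed electron spins recombine in hydrogen. Dipolar fields in this gas have been examined as a source of linear modes \cite{Walker}. Our contribution is to show that ISR damping and the nonlinear terms together give a stable ground state condensate at small tipping angles, and to calculate it.

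We take the density as fixed and the gas as fully polarized along the local spin direction, since incoherently flipped atoms recombine quickly \cite{Lehtonen}. Heating and the back action of the resonator are neglected. The transport equation \cite{Leggett,LL}, with the dipolar field included \cite{Krotkov}, then becomes
\begin{equation}
i\partial_t\psi=(H-i\alpha L)\psi-b+R(\psi), \label{model}
\end{equation}
where $L=-\mathcal D\nabla^2$ with reflecting walls and $H=L+U+K$. For small angles $|\psi|$ is the tipping angle and $n_H|\psi|^2/4$ is the magnon density. The quality factor is $\mu^*=1/\alpha$, measured to be $8(2)$ \cite{Vainio2012}, and $\mathcal D=D_0\mu^*/(1+\mu^{*2})$, where $D_0\propto n_H^{-1}$ is the spin diffusion coefficient. The trap $U$ and the rf field $b$ are in frequency units. The dipolar operator is $K=\frac12\omega_M(\mathcal N-\frac13)$, where $\omega_M=4\pi|\gamma|\mu_Bn_H$ and $\mathcal N=\partial_z^2\nabla^{-2}$ is restricted to the cell. The term $R$ contains all nonlinearities.

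Consider first a toroidal channel so narrow that $\psi$ depends only on the arc length $x$ and $\mathcal N$ reduces to a demagnetizing factor. At high density the dipolar nonlinearity dominates. For an rf field whose phase winds around the ring, the model reduces to
\begin{align}
i\partial_t\psi={}&-(1-i\alpha)\mathcal D\,\partial_x^2\psi-i\Gamma_0\psi\nonumber\\
&+\kappa|\psi|^2\psi-b\,e^{i(kx-\nu t)} . \label{ring}
\end{align}
Here $k\neq0$, $\kappa=\omega_M(1-3\mathcal N)/4\ne0$, and frequencies are counted from the ground state. The rate $\Gamma_0>0$ accounts for the residual damping of that state. The rf field has no overlap with the ground state. We write $\omega_k=\mathcal Dk^2$ and $\Gamma_k=\alpha\omega_k$. The directly driven wave has the tipping angle $\theta=|b|/|\Gamma_k+i(\omega_k-\nu)|$.

\textit{Result 1.} Define $\theta_c$ by
\begin{equation}
\kappa^2\theta_c^4=\frac{\Gamma_0}{\Gamma_k}\left[4\Gamma_k^2+(2\omega_k-\nu)^2\right]. \label{ringthr}
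\end{equation}
Fix the ring, $k$, $\mu^*$, $\nu/\omega_k$ and $\theta/\theta_c\neq1$, and let $\Gamma_0/\Gamma_k$ be sufficiently small. Consider solutions of Eq.~(\ref{ring}) with initial amplitude $O(\theta)$. For $\theta<\theta_c$ they all tend to the driven wave. For $\theta>\theta_c$ all except a set of codimension two tend to a stable state with ground state population $N_0$ and excited population $N_{\rm ex}$ given by
\begin{equation}
\frac{N_0}{N_{\rm ex}}=\frac{\Gamma_k^2+(\omega_k+\nu)^2}{2[4\Gamma_k^2+(2\omega_k-\nu)^2]}\left(1-\frac{\theta_c^4}{\theta^4}\right), \label{ratio}
\end{equation}
up to an error $O(\sqrt{\Gamma_0/\Gamma_k})$. This state is unique apart from the phase of the ground state amplitude, which is arbitrary.

The condensate breaks an exact $U(1)$ symmetry of the driven equation. It needs neither a large $\mu^*$ nor a special rf frequency. For $\nu=2\omega_k$ and $\theta\gg\theta_c$ its fraction approaches
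\begin{equation}
\frac{N_0}{N_0+N_{\rm ex}}=1-\frac{8}{9(1+\mu^{*2})}, \label{fraction}
\end{equation}
which is $98.6\%$ for $\mu^*=8$.

We next treat Eq.~(\ref{model}) in three dimensions, with the nonlocal dipolar field and the full nonlinearity. The cell is bounded and either smooth or convex, and $U$ is bounded. We assume that a trap is present, in the sense that a constant is not an eigenfunction of $H$. Let $\omega_l$ be the levels of $H$ and $\phi_l$ its real normalized modes, with damping rates $\Gamma_l=\alpha\mathcal D\int|\nabla\phi_l|^2$.

Choose an excited level $j$ and apply the field $b(\mathbf r)e^{-i\nu t}$, with $b$ real and bounded and $\nu$ near $\nu_0=(\omega_0+\omega_j)/2$. The forced precession $p=(H-\nu_0)^{-1}b$ couples the two modes with strength
\begin{align}
g=\int\Big[&\tfrac12\mathcal D(\nabla p)^2\phi_0\phi_j-p\phi_0K(p\phi_j)\nonumber\\
&-\tfrac14p^2(\phi_0K\phi_j+\phi_jK\phi_0)\Big]. \label{g}
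\end{align}
Let $\Delta$ be the detuning $\omega_0+\omega_j-2\nu$ corrected for the shifts caused by $p$, and $Q$ the nonlinear shift coefficient. Both are given explicitly below Eq.~(\ref{two}). We impose these nondegeneracy conditions: $\omega_0$ and $\omega_j$ are simple, no other two levels (equal or not) sum to $2\nu_0$, no level lies at $2\omega_j-\nu_0$, and $gQ\ne0$.

\textit{Result 2.} Let $\mu^*\to\infty$ with $H$, the shape of $b$, $g/\Gamma_0$ and $\Delta/\Gamma_0$ fixed. The forced precession is stable up to the threshold
\begin{equation}
g_c^2=\Gamma_0\Gamma_j\left[1+\frac{\Delta^2}{(\Gamma_0+\Gamma_j)^2}\right]. \label{thr}
\end{equation}
If $Q\Delta>0$, there is an interval of $g^2/g_c^2$ above 1 in which almost every small perturbation grows into a stable condensate. It persists for all later times and contains
\begin{equation}
N_0=\frac{n_H}{4|Q|}\left[(\Gamma_0+\Gamma_j)\sqrt{\frac{g^2}{\Gamma_0\Gamma_j}-1}-|\Delta|\right] \label{N0}
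\end{equation}
magnons, with relative error $O(g^2/g_c^2-1)+o(1)$. It precesses at $\omega_0+O(\Gamma_0)$ rather than at $\nu$, and the drive does not fix its phase.

As an example, take one-dimensional profiles in a parabolic well of curvature $U''$, cut at its minimum by a wall normal to the field. Then $\epsilon_0=\hbar\omega_0=\hbar(\mathcal DU''/2)^{1/2}\propto n_H^{-1/2}$, as was found for the traps of Ref.~\cite{Vainio2015}. Let $j=1$ and let $b$ have the Gaussian shape of the ground state. For $\Delta\to0$ the threshold tipping angle and rf amplitude at the wall are
\begin{equation}
\theta_c^2=\frac{16\sqrt5}{\mu^*}\,\frac{\omega_0}{\omega_0+4\omega_M},\qquad b_c=2\omega_0\theta_c . \label{example}
\end{equation}
For $\omega_M\gg\omega_0$ the critical value of $Wn_H$ is proportional to $\epsilon_0^3$, in place of $T/\epsilon_0$. At fixed rf power, with the tuning and rf shape maintained, there is therefore a critical density
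\begin{equation}
n_c\propto (U'')^{3/5}\,W^{-2/5}. \label{nc}
\end{equation}
Equation (\ref{old}) with constant $\tau_1$ gives $n_c\propto (U'')^{-1}W^{-2}$ instead. The measured $n_c$ is higher in the tighter traps \cite{Vainio2015}, as in Eq.~(\ref{nc}), although the pumping also differed between those traps.

A threshold of this kind cannot be avoided by pulsing or sweeping the rf field. Let $A=iH+\alpha L$ and let $\Psi$ be the infimum of $\|(A-i\omega)u\|$ over real $\omega$ and normalized $u$. This rate is positive, and for large $\mu^*$ it is asymptotically at least the smallest mode damping. Write $\rho=|\psi|^2/(1+|\psi|^2/4)$, and let $h_+$ be the sum of the rf and transverse dipolar fields. We consider solutions that satisfy, everywhere and at all times,
\begin{equation}
\begin{gathered}
|\psi|\le\theta,\qquad |h_+|\le\omega_*\theta,\\
\mathcal D|\nabla\psi|^2\le\omega_*\theta^2,\qquad |K\rho|\le\omega_*\theta^2,
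\end{gathered}\label{class}
\end{equation}
with $\omega_*\ge\max(\omega_M,\mu^*\Psi)$. Thus $\omega_*$ bounds the frequency scales of the motion.

\textit{Result 3.} Let $\mu^*\ge1$, let $b(\mathbf r,t)$ be arbitrary, and suppose that
\begin{equation}
\eta=5\omega_*\theta^2/\Psi<1. \label{eta}
\end{equation}
Then any two solutions of Eq.~(\ref{model}) that obey (\ref{class}) satisfy $\int_0^\infty\|\psi-\psi'\|^2dt<\infty$. Each differs from the solution of the linear equation by at most the fraction $\eta$, in the root mean square norm (\ref{norm}).

A persistent oscillation with a free phase therefore needs $\omega_*\theta^2\ge\Psi/5$. This necessary condition has the same form as the sufficient condition (\ref{example}), namely $\theta^2\propto1/\mu^*$ in a given trap.

It remains to examine the thermal mechanism. We consider bosonic atoms in a majority state $\downarrow$ and a flipped state $\uparrow$, in an arbitrary static field profile. They interact through nonnegative pair potentials, the usual model for a positive scattering length. The dipolar energy, below $10^{-3}k_BT$ per atom in the experiments, is omitted. A normalized mode $f$ has the amplitude $\hat S_f=\int\bar f\,\hat a_\downarrow^\dagger\hat a_\uparrow$ and the occupation $N_f=\langle\hat S_f^\dagger\hat S_f\rangle/n_H$. This measures the ESR power of the mode and agrees with the magnon number used above.

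\textit{Result 4.} Suppose the local fugacity of the majority atoms is at most $z<1$. In the Gibbs state, for every magnon chemical potential and every $f$,
\begin{equation}
N_f\le\frac{1}{1-z}\int|f|^2\,\frac{n_\uparrow}{n_H}. \label{thermal}
\end{equation}

The most degenerate conditions quoted in Ref.~\cite{Vainio2015}, $5\cdot10^{18}$ cm$^{-3}$ and 200 mK, give $n_H\Lambda_{th}^3=0.29$, where $\Lambda_{th}$ is the thermal wavelength. The dilute gas equation of state then gives $z\approx0.27$. No mode can hold even 1.5 magnons in equilibrium, however small the magnon effective mass is.

The divergence of the Bose factor does not contradict this. In a uniform field with spin independent forces, $\hat S=\int\hat a_\downarrow^\dagger\hat a_\uparrow$ is an exact lowering operator with $[\hat S,\hat S^\dagger]=N_\downarrow-N_\uparrow$. Hence $\langle\hat S^\dagger\hat S\rangle=\langle N_\downarrow-N_\uparrow\rangle/(e^{(\epsilon_0-\mu)/k_BT}-1)$. As the chemical potential $\mu$ approaches $\epsilon_0$, the gas depolarizes and the numerator vanishes too.

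These results do not identify the origin of the observed line. The existing toroidal trap does not satisfy $\Gamma_0\ll\Gamma_k$, and Result 2 is only an estimate at $\mu^*=8$. For $n_H=2\cdot10^{18}$ cm$^{-3}$ we have $\omega_M=4.1\cdot10^6$ s$^{-1}$. With $\omega_0=2\cdot10^5$ s$^{-1}$, the scale set by a gradient of 20 G/cm, Eq.~(\ref{example}) gives $\theta_c\approx13^\circ$. If the line persists at tipping angles for which $\eta\ll1$, then within Eq.~(\ref{model}) it is a linear response and not a condensate.

In this work we have shown that the spin dynamics of a nondegenerate hydrogen gas supports a stable magnon condensate, and we have replaced the thermal criterion by thresholds with no adjustable thermalization parameter. A direct test would be to drive continuously midway between two trap levels and look for emission at the lower one. The emission should begin at the threshold (\ref{thr}) and should not be locked to the source. Its random phase would also make it suitable for the interference experiment proposed in Ref.~\cite{Vainio2015}.

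\pagebreak
\widetext
\begin{center}
\textbf{\large Supplemental material: Condensation of magnons in atomic hydrogen gas without thermalization}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Nonlinear spin transport equation}

At unit polarization the spin direction $\mathbf e$ carries the current $-D_0(1+\mu^{*2})^{-1}(\nabla\mathbf e+\mu^*\mathbf e\times\nabla\mathbf e)$ \cite{Leggett,LL}. The part of the continuity equation perpendicular to $\mathbf e$ is
\begin{equation}
\partial_t\mathbf e=\mathbf e\times(\mathbf h+\mathcal D\nabla^2\mathbf e)+\alpha\mathcal D(\nabla^2\mathbf e+|\nabla\mathbf e|^2\mathbf e).
\end{equation}
Signs are chosen so that field maxima are potential minima, as in Ref.~\cite{Lehtonen}. The proofs of Results 1--3 hold for either sign of $U$ and $K$.

Set $\psi=2e_+/(1+e_z)$ with $e_+=e_x+ie_y$. Then $e_+=(1-\rho/4)\psi$ and $e_z=1-\rho/2$. In a strong field only the secular dipolar field acts. Up to a multiple of $\mathbf e$ it equals $(-Ke_x,-Ke_y,2Ke_z)$. Absorbing its static part in $U$, we have $h_z=U-K\rho$ and $h_+=b-Ke_+$. Substitution gives
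\begin{equation}
i\partial_t\psi=-(1-i\alpha)\mathcal D\left[\nabla^2\psi-\tfrac12\bar e_+(\nabla\psi)^2\right]+h_z\psi-h_++\tfrac14\bar h_+\psi^2 .
\end{equation}
This is Eq.~(\ref{model}) with
\begin{equation}
R(\psi)=\tfrac12(1-i\alpha)\mathcal D\,\bar e_+(\nabla\psi)^2-\psi K\rho-\tfrac14K(\rho\psi)+\tfrac14\bar h_+\psi^2 . \label{R}
\end{equation}
The operator $K$ is real and symmetric on $L^2$, and $\|K\|\le\omega_M/3$ because $0\le\mathcal N\le1$. At $\alpha=0$ the cubic part of $R$ is $C(\psi,\psi,\bar\psi)+\frac14\bar b\psi^2$, where
\begin{equation}
C(u,v,w)=\tfrac12\mathcal D\,w\,\nabla u\cdot\nabla v-uK(vw)-\tfrac14K(uvw)-\tfrac14uv\,Kw . \label{C}
\end{equation}
When $K$ is a number, the dipolar terms add up to $\kappa|\psi|^2\psi$ with $\kappa=-3K/2$. The other nonlinear terms drop out as $\omega_k/\kappa\to0$ at fixed $\kappa\theta^2/\omega_k$, which gives the nonlinearity of Eq.~(\ref{ring}).

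We use the center manifold theorem in the following form \cite{Henry,HI}. Consider a smooth semilinear parabolic equation on a Hilbert space. Suppose its linear part has finitely many eigenvalues on the imaginary axis and the rest of its spectrum in ${\rm Re}\,\lambda\le-c<0$. Then there is a local invariant manifold tangent to the critical eigenspace, with any prescribed finite smoothness in the amplitudes and parameters. It inherits the isometric symmetries of the equation. Every solution that stays small approaches a solution on this manifold exponentially.

\subsection*{Condensate in the toroidal trap}

We measure time in units of $1/\Gamma_k$ and rescale $\psi$ so that $|\kappa|=1$. The limit in Result 1 is then $\theta\to0$ with $\Gamma_0=O(\theta^4)$. For $u=e^{i\nu t}\psi$, Eq.~(\ref{ring}) is autonomous:
\begin{equation}
\partial_tu=(\alpha+i)\mathcal D\,\partial_x^2u+(i\nu-\Gamma_0)u-i\kappa|u|^2u+ibe^{ikx}.
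\end{equation}
We work in the Sobolev space $W^{1,2}$ of the ring. At $b=\Gamma_0=0$ the constant mode is neutral and all other modes are damped, with a gap. The center manifold is therefore parametrized by the mean value $a$ of $u$. The equation is invariant under
\begin{equation}
u(x)\mapsto e^{i\varphi}u(x-\varphi/k),
\end{equation}
which sends $a$ to $e^{i\varphi}a$. Hence $|a|$ obeys a closed equation. That equation is even in $b$, by the symmetry $(u,b)\mapsto(-u,-b)$.

Let $u_l$ be the coefficient of $e^{ilkx}$, put $\lambda=\Gamma_k+i\omega_k$, and take $a=u_0=O(\theta)$. On the manifold $\dot a=i\nu a+O(\theta^3)$ and $u_1=p+O(\theta^3)$, where $p=ib/(\lambda-i\nu)$ and $|p|=\theta$. Only two further modes are driven at third order:
\begin{equation}
\dot u_2=(i\nu-4\lambda)u_2-i\kappa p^2\bar a,\qquad \dot u_{-1}=(i\nu-\lambda)u_{-1}-i\kappa a^2\bar p .
\end{equation}
The sources rotate as $e^{-i\nu t}$ and $e^{2i\nu t}$, so invariance of the manifold requires
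\begin{equation}
u_2=\frac{-i\kappa p^2\bar a}{4\lambda-2i\nu}+O(\theta^5),\qquad u_{-1}=\frac{-i\kappa a^2\bar p}{\lambda+i\nu}+O(\theta^5).
\end{equation}

The mean value of $|u|^2u$ is $\sum_{l,m}u_lu_m\bar u_{l+m}$. Terms with $l=0$ or $m=0$ are real multiples of $a$ and change only its phase. The remaining terms are $u_1^2\bar u_2+2u_1u_{-1}\bar a+O(\theta^7)$. It follows that
\begin{equation}
\frac{d|a|^2}{dt}=2|a|^2\left[\kappa^2\theta^4\ell_+-\Gamma_0-2\kappa^2\theta^2\ell_-|a|^2+O(\theta^6)\right],
\end{equation}
where
\begin{equation}
\ell_+={\rm Re}\,\frac1{4\lambda-2i\nu}=\frac{\Gamma_k}{4\Gamma_k^2+(2\omega_k-\nu)^2},\qquad
\ell_-={\rm Re}\,\frac1{\lambda+i\nu}=\frac{\Gamma_k}{\Gamma_k^2+(\omega_k+\nu)^2}.
\end{equation}
The gain comes from the process $k+k\to0+2k$, and the saturation from $0+0\to k+(-k)$. Equation (\ref{ringthr}) says that $\Gamma_0=\kappa^2\theta_c^4\ell_+$. For $y=|a|^2/\theta^2$ we obtain
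\begin{equation}
\dot y=2\kappa^2\theta^4\,y\left[\ell_+(1-\theta_c^4/\theta^4)-2\ell_-y+O(\theta^2)\right].
\end{equation}
By smoothness of the manifold, the derivative of the remainder is also $O(\theta^2)$ on bounded ranges of $y$.

For $\theta<\theta_c$ the bracket is negative, so $y\to0$. For $\theta>\theta_c$ it decreases through exactly one positive zero, which attracts every $y>0$ in the range. The only exceptional initial states lie on the stable manifold of the driven wave $a=0$, which has real codimension two. Since $N_0/N_{\rm ex}=y+O(\theta^2)$, the zero gives Eq.~(\ref{ratio}). The symmetry produces every phase of $a$. This proves Result 1. At $\nu=2\omega_k$ we have $\ell_+/2\ell_-=(1+9\mu^{*2})/8$, which gives Eq.~(\ref{fraction}).

\subsection*{Condensate in a general trap}

We first average over the fast oscillations, then solve the averaged equation, and finally extend the conclusion to all times. The averaging follows the approach of Refs.~\cite{Henry,HKM}.

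Put $\psi=e^{-i\nu t}(p+v)$. Then
\begin{equation}
i\partial_tv=(H-\nu_0)v+(\nu_0-\nu-i\alpha L)(p+v)+R(p+v). \label{v}
\end{equation}
In the limit considered, $b$ and $p$ are $O(\alpha^{1/2})$ and $\nu-\nu_0=O(\alpha)$. Write $v=\alpha^{1/2}e^{-i(H-\nu_0)t}w$ and $s=\alpha t$. A small perturbation in Result 2 means a small initial value of $w$, held fixed as $\alpha\to0$, and stability refers to $w$ up to errors $o(1)$. Using $L=H-U-K$, we find
\begin{equation}
\partial_sw=-Hw+F(s/\alpha,w)+O(\alpha).
\end{equation}
Here $F$ is a cubic polynomial in $w$ and $\bar w$. It is almost periodic in its first argument because $H$ has a discrete spectrum.

Let $X$ be the domain of $(H+c)^{7/8}$, with $c$ large. Since $U+K$ is bounded, $X$ embeds in $W^{7/4,2}$, and hence in $L^\infty\cap W^{1,4}$. By Eq.~(\ref{R}), $F$ and the remainder are then Lipschitz from bounded subsets of $X$ into $L^2$, uniformly in time. Also $\|e^{-sH}\|_{L^2\to X}=O(s^{-7/8})$ on bounded intervals.

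Let $\tilde F$ be the time average of $F$, and let $\tilde w$ solve $\partial_s\tilde w=-H\tilde w+\tilde F(\tilde w)$ with the same initial value. In Duhamel's formula, $w-\tilde w$ consists of a Lipschitz term, a term $O(\alpha)$, and
\begin{equation}
\int_0^se^{-(s-s')H}\left[F(s'/\alpha,\tilde w(s'))-\tilde F(\tilde w(s'))\right]ds' .
\end{equation}
The two end pieces of this integral, of length $s_0$, contribute $O(s_0^{1/8})$. Between them, parabolic smoothing makes any bounded family of solutions $\tilde w$ precompact and equicontinuous in $X$. We may thus approximate them by step functions with values in one finite set, and for those the integral tends to zero by the definition of the average. The singular Gronwall inequality \cite{Henry} now gives $\|w-\tilde w\|_X\to0$ on bounded intervals of $s$, uniformly over bounded families of averaged solutions.

We turn to the averaged equation, in the original units. It has no constant term, because $\nu_0$ is not a level. The part of the cubic nonlinearity that is linear in $v$ is $Mv+C(p,p,\bar v)$, where
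\begin{equation}
Mv=C(v,p,p)+C(p,v,p)+\tfrac12bpv .
\end{equation}
The operator $C(p,p,\cdot)$ is symmetric by inspection of Eq.~(\ref{C}). After averaging it couples only levels whose sum is $2\nu_0$, namely $0$ and $j$, and its matrix element is $g$.

The operators $M$ and $L$ survive averaging only within eigenspaces of $H$. For real $\phi,\chi$ in one eigenspace, integration by parts gives
\begin{equation}
\int(\phi M\chi-\chi M\phi)=\tfrac12\int p^2(\phi H\chi-\chi H\phi)=0 .
\end{equation}
So $M$ only shifts frequencies, even for degenerate levels. The restriction of $L$ to each eigenspace is positive, and it grows with the level because $L-H$ is bounded. All modes other than $0$ and $j$ are therefore linearly damped, with a gap.

Relative to $\nu_0$, the two remaining modes have frequencies $\mp\delta$, where $\delta=\omega_j-\nu_0$. Terms quadratic in them oscillate at $0$ or $\pm2\delta$. There is no level at $\nu_0$ or $\nu_0+2\delta$ by assumption, and $\nu_0-2\delta$ lies below the ground state. These terms average to zero. Near threshold the other modes are thus of third order in the two amplitudes $a_0$ and $a_j$, and they do not affect the cubic equations
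\begin{equation}
\begin{aligned}
\dot a_0&=-\left[\Gamma_0+i(\Delta_0+Q_{00}|a_0|^2+Q_{0j}|a_j|^2)\right]a_0-ig\bar a_j,\\
\dot a_j&=-\left[\Gamma_j+i(\Delta_j+Q_{j0}|a_0|^2+Q_{jj}|a_j|^2)\right]a_j-ig\bar a_0 .
\end{aligned}\label{two}
\end{equation}
All coefficients are real. For $l\ne m$ they are
\begin{equation}
\Delta_l=\nu_0-\nu+\int\phi_lM\phi_l,\quad Q_{ll}=\int\phi_lC(\phi_l,\phi_l,\phi_l),\quad
Q_{lm}=\int\phi_l\left[C(\phi_l,\phi_m,\phi_m)+C(\phi_m,\phi_l,\phi_m)\right].
\end{equation}
The quantities in the main text are $\Delta=\Delta_0+\Delta_j$ and $Q=Q_{00}+Q_{j0}+(\Gamma_0/\Gamma_j)(Q_{0j}+Q_{jj})$.

The linear system for $(a_0,\bar a_j)$ has the growth rates $-\frac12(\Gamma_0+\Gamma_j)\pm{\rm Re}\,[g^2+\frac14(\Gamma_j-\Gamma_0-i\Delta)^2]^{1/2}$. Separating the real and imaginary parts of the square root shows that the larger rate $\sigma$ satisfies
\begin{equation}
g^2=(\sigma+\Gamma_0)(\sigma+\Gamma_j)\left[1+\frac{\Delta^2}{(2\sigma+\Gamma_0+\Gamma_j)^2}\right].
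\end{equation}
The right side increases with $\sigma$ and with $\Delta^2$. Hence $\sigma$ crosses zero at the threshold (\ref{thr}) and decreases with $|\Delta|$.

Equations (\ref{two}) imply $\partial_t(|a_0|^2-|a_j|^2)=-2\Gamma_0|a_0|^2+2\Gamma_j|a_j|^2$. The critical eigenvector therefore has $\Gamma_j|a_j|^2=\Gamma_0|a_0|^2$, and on it the cubic terms replace $\Delta$ by $\Delta+Q|a_0|^2$. First order perturbation of the eigenvalue gives the equation on the center manifold,
\begin{equation}
\partial_t|a_0|=|a_0|\left[\sigma+Q\,\partial_\Delta\sigma\,|a_0|^2+O(\sigma|a_0|^2,|a_0|^4)\right].
\end{equation}
For $Q\Delta>0$ the cubic coefficient is negative. Just above threshold there is then an exponentially attracting circle $\mathcal O$ of states. It attracts all small initial states outside the stable manifold of zero, which has codimension two. To leading order its radius solves $\sigma(g,\Delta+Q|a_0|^2)=0$. With $N_0=n_H|a_0|^2/4$ this is Eq.~(\ref{N0}).

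Finally, take a small distance $d$ in $X$, and choose $s_1$ so that the averaged flow carries the $d$-neighborhood of $\mathcal O$ into its $d/4$-neighborhood in time $s_1$. For small $\alpha$ the exact flow carries it into the $d/2$-neighborhood, staying within $O(d)$ on the way. The map $e^{-i(H-\nu_0)t}$ is an isometry of $X$ and a symmetry of the averaged equation, so it preserves $\mathcal O$. Since Eq.~(\ref{v}) is autonomous, this step can be repeated indefinitely. The exact solution thus stays within $o(1)$ of $\mathcal O$ for all later times. Below threshold the same argument applies with zero in place of $\mathcal O$. The ground state component of $v$ rotates at the nonzero frequency $\delta+O(\alpha)$, so time translation gives solutions with every phase under the same drive. This proves Result 2.

\subsection*{Parabolic well at a wall}

Here $\mathcal N=1$ and $\kappa=-\omega_M/2$. We take the limit of a thick slab and consider only profiles that depend on the distance $x$ from the wall. With $\xi=x(\omega_0/\mathcal D)^{1/2}$ we have $H=\omega_0(-\partial_\xi^2+\xi^2)$, up to a constant. The reflecting wall selects the even Hermite functions, with levels $(4l+1)\omega_0$. For $j=1$ we have $\nu_0=3\omega_0$ and $2\omega_1-\nu_0=7\omega_0$, so the conditions on the levels hold. For $\omega_M\gg\omega_0$ all $Q_{lm}$ have the sign of $\kappa$, so $Q\ne0$.

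The virial theorem gives $\Gamma_0=\alpha\omega_0/2$ and $\Gamma_1=5\alpha\omega_0/2$. The response $p=\theta e^{-\xi^2/2}$ is produced by $b=-2\omega_0p$. Extending the even integrand to the whole line, we obtain
\begin{equation}
g=\frac{\theta^2}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\left(\tfrac12\omega_0\xi^2+\kappa\right)(2\xi^2-1)e^{-2\xi^2}d\xi=\frac{\theta^2}{32}(\omega_0+4\omega_M).
\end{equation}
Setting $g=\sqrt{\Gamma_0\Gamma_1}=\sqrt5\,\alpha\omega_0/2$ gives Eq.~(\ref{example}).

\subsection*{Lower bound for arbitrary pumping}

The operator $A$ is sectorial, has a compact resolvent, and satisfies ${\rm Re}\langle u,Au\rangle=\alpha\mathcal D\|\nabla u\|^2$. An eigenvalue on the imaginary axis would require a constant eigenfunction of $H$, which we have excluded. Hence $e^{-tA}$ decays exponentially and $\Psi>0$.

Taking $u=\phi_0$ shows that $\Psi=O(\alpha)$. Near-minimizers in the definition of $\Psi$ obey $\langle u,Lu\rangle\le\Psi/\alpha+o(1)$, so they are bounded in $W^{1,2}$. As $\alpha\to0$, a subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to a normalized eigenfunction $\phi$ of $H$. Thus $\liminf\Psi/\alpha\ge\min_\phi\langle\phi,L\phi\rangle$, as stated in the main text.

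The rest is a small-gain argument \cite{Zames}. On an interval $[0,t]$ define
\begin{equation}
\|u\|_t^2=\int_0^t\|u\|^2dt',\qquad [u]=\max\left(\|u\|_t,\ \sqrt{\mathcal D/\omega_*}\,\|\nabla u\|_t\right). \label{norm}
\end{equation}
Suppose $\partial_tu+Au=f$ and $u(0)=0$. Plancherel's theorem gives $\|u\|_t\le\|f\|_t/\Psi$. The balance equation for $\|u\|^2$ then gives $\alpha\mathcal D\|\nabla u\|_t^2\le\|f\|_t^2/\Psi$. Since $\alpha\omega_*\ge\Psi$, we conclude that $[u]\le\|f\|_t/\Psi$.

Now let $u=\psi-\psi'$. Pointwise, the differences of $e_+$, $\rho$, $\rho\psi$ and $\psi^2$ are at most $|u|$, $2\theta|u|$, $3\theta^2|u|$ and $2\theta|u|$. We use (\ref{class}), $\|K\|\le\omega_*/3$ and $|1-i\alpha|\le\sqrt2$. The four terms of Eq.~(\ref{R}), in order, give
\begin{equation}
\|R(\psi)-R(\psi')\|_t\le\left(\frac{3\sqrt2}{2}+\frac53+\frac14+\frac7{12}\right)\omega_*\theta^2[u]\le5\omega_*\theta^2[u].
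\end{equation}
Therefore $[u]\le[e^{-tA}u(0)]+\eta[u]$. The first term on the right is bounded independently of $t$, which proves the first statement of Result 3. The same estimate with zero in place of $\psi'$ gives $\|R(\psi)\|_t\le5\omega_*\theta^2[\psi]$. Hence $[\psi-\psi_{\rm lin}]\le\eta[\psi]$, where $\psi_{\rm lin}$ solves the linear equation with the same drive and initial state.

\subsection*{Occupation in thermal equilibrium}

Let $\beta=1/k_BT$. Let $h_\downarrow$ be the one-atom Hamiltonian of the majority atoms, with potential $V_\downarrow$ and chemical potential $\mu_\downarrow$, so that $z=\sup e^{\beta(\mu_\downarrow-V_\downarrow)}$. The kernel
\begin{equation}
G(x,y)=\sum_{l\ge1}e^{-l\beta(h_\downarrow-\mu_\downarrow)}(x,y)
\end{equation}
is symmetric and nonnegative, and $\int G(x,y)\,dy\le z/(1-z)$. The flipped atoms may have any chemical potential for which the Gibbs state exists. Normal ordering gives
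\begin{equation}
\langle\hat S_f^\dagger\hat S_f\rangle=\int|f|^2n_\uparrow+\iint f(x)\bar f(y)P(x,y),\qquad
P(x,y)=\langle\hat a_\uparrow^\dagger(x)\hat a_\downarrow^\dagger(y)\hat a_\downarrow(x)\hat a_\uparrow(y)\rangle .
\end{equation}

We use Ginibre's path representation and domination argument \cite{Ginibre}. In this representation $P$ is a normalized sum, with positive weights, over one open $\downarrow$ path and one open $\uparrow$ path joining $x$ and $y$, together with any number of closed loops. The pair potentials are nonnegative, so deleting every interaction that involves the open $\downarrow$ path can only increase the weight. The sum over that path then factors out as $G(x,y)$. What remains is exactly the one-body density matrix of the interacting $\uparrow$ atoms. By the Cauchy-Schwarz inequality,
\begin{equation}
0\le P(x,y)\le G(x,y)\langle\hat a_\uparrow^\dagger(x)\hat a_\uparrow(y)\rangle\le G(x,y)\sqrt{n_\uparrow(x)n_\uparrow(y)} .
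\end{equation}
Put $q=|f|\sqrt{n_\uparrow}$ and use $2q(x)q(y)\le q(x)^2+q(y)^2$. This gives
\begin{equation}
\langle\hat S_f^\dagger\hat S_f\rangle\le\left(1+\frac z{1-z}\right)\int|f|^2n_\uparrow ,
\end{equation}
which is Eq.~(\ref{thermal}) and proves Result 4.

\end{document}
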